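# A solution of the Kegel–Wielandt σ-problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let σ = {σᵢ} be any partition of the primes, and let G be a finite group with a Hall σᵢ-subgroup for every i. We prove that a subgroup H is σ-subnormal in G if and only if every Hall σᵢ-subgroup of G meets H in a Hall σᵢ-subgroup of H, for all i. One conjugacy class of Hall subgroups for each i already suffices. This answers Skiba's Problem 19.86 in the Kourovka Notebook. The proof uses the classification of finite simple groups and a descent through parabolic subgroups.

## 1. Introduction

All groups other than algebraic groups are finite. Kegel [9] and Wielandt asked whether a subgroup H must be subnormal in G if H ∩ P is a Sylow subgroup of H for every Sylow subgroup P of G. Kleidman [10] proved that it must.

Let σ = {σᵢ} be a partition of the primes. A group is *σ-primary* if it is a σᵢ-group for some i. Following Skiba [17], a subgroup H is *σ-subnormal* in G if there is a chain
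$$H=H_0\le H_1\le\dots\le H_n=G$$
such that, for each j, either $H_{j-1}\trianglelefteq H_j$ or $H_j/\mathrm{Core}_{H_j}(H_{j-1})$ is σ-primary. A *complete Hall σ-set* of G consists of one Hall σᵢ-subgroup for each σᵢ that meets π(G).

Problem 19.86 of [11], known as the Kegel–Wielandt σ-problem, asks whether (ii) implies (i) in the following statement.

**Theorem A.** *Let σ be any partition of the primes, and let G have a complete Hall σ-set Σ. For H ≤ G the following are equivalent.*

- (i) *H is σ-subnormal in G.*
- (ii) *For every i and every Hall σᵢ-subgroup S of G, the group H ∩ S is a Hall σᵢ-subgroup of H.*
- (iii) *For every σᵢ-group S ∈ Σ and every g ∈ G, the group $H\cap S^g$ is a Hall σᵢ-subgroup of H.*

**Previous results.** Kleidman's theorem is the case in which every σᵢ is a single prime. Ballester-Bolinches, Kamornikov and Tyutyanov [2] treated binary partitions. Kamornikov and Tyutyanov solved the problem for σ = {{2},{3},{2,3}′} [8a]. They also solved it for arbitrary σ when all nonabelian composition factors are alternating, sporadic, or of Lie type of rank one [8b]. In [8d] they reduced the problem to simple groups and gave a sufficient criterion for partitions in which 2 and 3 lie in the same part. See [8c] for a survey.

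To our knowledge, the problem for arbitrary σ has remained open for groups of Lie type of rank at least two. Theorem A places no restriction on σ or on the composition factors. Its core is the following result.

**Theorem B.** *If G is simple and not σ-primary, then only 1 and G satisfy* (iii).

We include short proofs of the known reduction and of the known families, so that the argument is independent of [2, 8].

**Method.** Zhang [23] studies hereditarily permutable subgroups by testing them against Borel and parabolic subgroups, descending to Levi factors of small rank, and applying the classification of factorizations. We use this idea, though none of the results of [23]. Here the test is intersection with conjugates of a Hall subgroup. In Section 5 we descend to Levi factors of rank one and two, obtain a local dichotomy, and spread it through the building.

The other main ingredients are a theorem of Guralnick, Kleidman and Lyons [5], the classification of Hall subgroups of simple groups, and a fixed point count of the kind used by Kleidman.

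## 2. Balanced subgroups and the reduction

Let S be a Hall π-subgroup of G. Call H ≤ G *S-balanced* if $H\cap S^g$ is a Hall π-subgroup of H for all g ∈ G. When S is a Sylow r-subgroup, we use the customary term *r-subnormal*.

**Lemma 2.1.** *Let H be S-balanced and let N ⊴ G.*

- (a) *Every orbit of S on the cosets of H has length $|G:H|_\pi$.*
- (b) *The group HN and all subnormal subgroups of H are S-balanced. The group HN/N is SN/N-balanced.*
- (c) *If G is simple, 1 < H < G and 1 < S < G, then H is not a π-group, and some prime in π divides |G:H|.*
- (d) *If r ∈ π and S has a normal Sylow r-subgroup, then H is r-subnormal.*

*Proof.* (a) The orbit of Hg has length $|S:S\cap H^g|$.

(b) Hall subgroups pass to normal subgroups and quotients. Also $|HN\cap S^g|\ge |N\cap S^g|\,|(H\cap S^g)N/N|=|HN|_\pi$.

(c) Otherwise H lies in every conjugate of S, or contains every conjugate of S.

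(d) If R is the normal Sylow r-subgroup of S, then $H\cap R^g$ is Sylow in $H\cap S^g$, and hence in H. ∎

**Lemma 2.2.** *Suppose that S has a Sylow tower and that H is S-balanced. Let X be an element or a subgroup of H. The proportion of G-conjugates of X that lie in S equals the proportion of H-conjugates of X that lie in H ∩ S.*

*Proof.* The Hall subgroups $H\cap S^g$ of H have Sylow towers with the same ordering of primes, so they are conjugate in H [6, Theorem A1]. Thus every H-orbit on the cosets of S is isomorphic to the set of cosets of H ∩ S in H. Both proportions therefore equal the proportion of cosets of S fixed by X. ∎

**Proof of Theorem A from Theorem B.** For (i) ⇒ (ii), go down a σ-subnormal chain. Let L ≤ K be one step, and suppose that D = K ∩ S is a Hall σᵢ-subgroup of K. If L ⊴ K, then L ∩ D is Hall in L. Otherwise $K/\mathrm{Core}_K(L)$ is a σⱼ-group. If j ≠ i, then D ≤ L. If j = i, then K = LD and |L : L ∩ D| = |K:D|. This proves (ii). The implication (ii) ⇒ (iii) is trivial.

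We prove (iii) ⇒ (i) by induction on |G|. Let N be a minimal normal subgroup. By Lemma 2.1(b) and induction in G/N, the group HN is σ-subnormal in G. The groups S ∩ HN, for S ∈ Σ, give a complete Hall σ-set of HN for which H satisfies (iii). So we may assume that G = HN.

If N is a σᵢ-group, then |G:H| is a σᵢ-number. Hence H contains all conjugates of the members of Σ that are not σᵢ-groups. Then $G/\mathrm{Core}_G(H)$ is a σᵢ-group, and we are done.

So N is a direct product of simple groups that are not σ-primary. If N = G, apply Theorem B. Otherwise H ∩ N is σ-subnormal in N by induction. No product of simple factors of N has a nontrivial σ-primary quotient, so every term of a σ-subnormal chain in N is such a product. Thus H ∩ N is normal in HN = G, and we may assume that H ∩ N = 1.

Let S ∈ Σ, K = H ∩ S and D = N ∩ S. The group N is regular on the cosets of H, so by Lemma 2.1(a) the groups S and D have the same orbits. For n ∈ N and k ∈ K we get $Hn^k=Hnk\subseteq HnD$, whence [n,k] ∈ D. So [N,K] is a σ-primary normal subgroup of N, and is trivial. The subgroups K generate H. Hence H centralizes N, and H ⊴ G. ∎

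## 3. Quoted results

Besides the classification of finite simple groups, their standard structure theory, Zsigmondy's theorem and data from [1], we use the facts below.

A simple group of Lie type is written $G=\mathbf G^F/Z$. Here **G** is simple and simply connected in characteristic p, and $Z=Z(\mathbf G)^F$. The field parameter is q, with $q=p^{2k+1}$ for the Suzuki and Ree groups. We count the Tits group as sporadic.

**(F1)** [5, Theorem 1.4]. Let H < G be nonabelian simple groups, and let r ≥ 5 be a prime dividing |H|. If H is r-subnormal in G, then one of the following holds:

- $(G,H)=(A_n,A_{n-1})$, where $n=sr^a>r$ and 1 ≤ s < r;
- r = 5, and (G,H) is $(\mathrm{PSU}_3(5),A_7)$ or $(HS,M_{22})$.

In (F2)–(F4), S is a proper Hall π-subgroup of a simple group G, with ∅ ≠ π ⊆ π(G). These results are collected in the survey [21].

**(F2)** [4, 6, 15, 21]. Suppose that {2,3} ⊄ π. If G is alternating, then S is a Sylow subgroup. If G is sporadic and S has a non-normal Sylow r-subgroup R with r ≥ 5, then |R| = r and S = A ⋊ R. Here A is a Sylow t-subgroup, as in the table.

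| (r,t) | G |
|---|---|
| (5,11) | M₁₁, M₁₂, M₂₂, M₂₃, M₂₄, J₁, J₄, O′N |
| (5,31) | J₄, O′N |
| (7,29) | Ru, J₄ |
| (7,43) | J₄ |
| (11,23) | M₂₃, M₂₄, Co₁, Co₂, Co₃, Fi₂₃, Fi₂₄′, 𝔹 |
| (11,67) | Ly |
| (23,47) | 𝔹, 𝕄 |
| (29,59) | 𝕄 |
| (5,3) | O′N |
| (7,2) | J₁ |

In the last two rows, A is elementary abelian and R acts irreducibly on it.

**(F3)** [4, 13]. Let G be of Lie type with p ∈ π. Then S is contained in a Borel subgroup or is parabolic. If S is parabolic and is not a Borel subgroup, then one of the following holds:

- $G=\mathrm P\Omega^\pm_{2\ell}(q)$, and S is the stabilizer of a singular 1-space;
- $G=\mathrm{PSL}_n(q)$, and S is the stabilizer of a flag whose successive quotients have, in some order, dimensions (1,n−1) with n ≥ 3, or (2,2), (2,3), (1,2,2), (3,4), (4,4) or (5,6).

In particular, 2, 3 ∈ π in these cases.

**(F4)** [20, Theorem 1], [14, Lemma 5.1 and Theorem 5.2]. Let G be of Lie type with p ∉ π and {2,3} ⊄ π. Then S has a normal abelian Hall subgroup whose index is a power of min π and whose order is prime to min π. The only exception is $G={}^2G_2(q)$ with S a Frobenius group 2³:7.

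**(F5)** If G is of Lie type with BN-rank at least two and q ≥ 4, then no proper subgroup is transitive on the Borel subgroups of G [16]. The simple Suzuki groups, the simple groups ${}^2G_2(q)$, and the groups $\mathrm{PSU}_3(q)$ with q > 5 are not products of two proper subgroups [12].

**(F6)** [22]. The nonabelian simple {2,3,5}-groups are $A_5$, $A_6$ and $\mathrm{PSU}_4(2)$. The Sylow 2-subgroups and 3-subgroups of a nonabelian simple {2,3,5,7}-group have order at most $2^{12}$.

## 4. First steps for simple groups

Suppose from now on that (G,H) is a counterexample to Theorem B. The nonempty sets σᵢ ∩ π(G) are called *blocks*. There are at least two blocks, so every member of Σ is proper.

By Lemma 2.1(b) we may replace H by a minimal nontrivial subnormal subgroup. By Lemma 2.1(c), H is then **nonabelian simple**, and
$$\text{every block contains a prime divisor of }|G:H|.\tag{1}$$

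**Lemma 4.1.** *If a prime r ≥ 5 divides |H|, then H is not r-subnormal.*

*Proof.* We exclude the cases in (F1).

In the first case n ≥ 10 and H is a point stabilizer. Choose a prime t with n/2 < t ≤ n−3, and take S ∈ Σ of order divisible by t. Then S contains a t-cycle. Its orbits have equal length by Lemma 2.1(a), so S is transitive. Since t > n/2, it is primitive. Jordan's theorem gives $S=A_n$, a contradiction.

For $(\mathrm{PSU}_3(5),A_7)$ the index is 50. By (1), the block containing 7 contains 2 or 5. But no proper subgroup has order divisible by 2⁴·7 or 5³·7.

For $(HS,M_{22})$ the index is 100. The same argument applies, since no proper subgroup has order divisible by 2⁹·11 or 5³·11. ∎

Call a prime r *admissible* if r ≥ 5, r divides |H|, and the block of r does not contain both 2 and 3.

**An admissible prime exists.** If some block contains 2 and 3, then |H| has a prime divisor outside that block, by Lemma 2.1(c). Otherwise any prime r ≥ 5 dividing |H| is admissible, and there is one by Burnside's theorem.

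**Lemma 4.2.** *G is of Lie type.*

*Proof.* Let r be admissible, and let S ∈ Σ have order divisible by r. By Lemmas 2.1(d) and 4.1, the Sylow r-subgroups of S are not normal. By (F2), G is not alternating.

Suppose that G is sporadic. Then S = A ⋊ R as in (F2), and we may take R ≤ H. We claim that t does not divide |H|. For t ≥ 5 this follows from Lemmas 2.1(d) and 4.1. For t ≤ 3, irreducibility would otherwise give S ≤ H, contrary to (1).

So H ∩ S = R. Write $n_r$ for the number of Sylow r-subgroups. Lemma 2.2 gives $n_r(G)=n_r(S)\,n_r(H)$, that is,
$$|G:H|=n_r(S)\,|N_G(R):N_H(R)|.$$
Thus |G:H| is a multiple of t that divides $b=|A|\,|N_G(R):R|$.

For each group in the table other than the Mathieu groups, b is smaller than the least index of a proper subgroup [1]. The closest cases are J₁, where b ≤ 132 < 266, and Co₃, where b = 230 < 276. For the Mathieu groups the values are as follows.

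| G | M₁₁ | M₁₂ | M₂₂ | M₂₃ | M₂₄ |
|---|---|---|---|---|---|
| b | 44 | 88 | 44 | 132 or 115 | 528 or 230 |

The lists of maximal subgroups leave only $(M_{23},M_{22})$, $(M_{11},A_6)$ and $(M_{22},\mathrm{PSL}_3(4))$. The first pair has prime index, contrary to (1).

In the other two cases the index is 22 and {5,11} is a block. By (1), the block containing 3 also contains 2. Its Hall subgroup has all orbits of length 2 on the cosets of H. It is therefore a 2-group, a contradiction. ∎

Let ℓ be the rank of **G** and W its Weyl group. Let π₀ be the block containing p, and let S₀ ∈ Σ be the corresponding Hall subgroup.

## 5. Descent through parabolic subgroups

We use the following form of Gleason's lemma twice.

> **(∗)** If every point of a set is the unique fixed point of some Sylow p-subgroup of a permutation group X, then X is transitive.

This is immediate from Sylow's theorem.

**Lemma 5.1.** *Suppose that S₀ lies in a Borel subgroup B. Then no prime r ≥ 5 in π₀ divides |H|.*

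*Proof.* Suppose that r does. By Lemmas 2.1(d) and 4.1, r ≠ p. Thus r divides the order of a Cartan subgroup and does not divide |G:B|.

A prime divisor of the order of a Cartan subgroup divides q−1, or q+1 in types ²A, ²D and ²E₆, or q²+q+1 in type ³D₄. The last two numbers divide |G:B| in the respective types. Hence r divides q−1, and q ≥ 8.

Consider the building of G. Every chamber stabilizer in H contains a Sylow p-subgroup and a Sylow r-subgroup of H.

The stabilizer in G of a panel Π induces on Π a subgroup of $\mathrm{PGL}_2(q^k)$ with k ≤ 3, of $\mathrm{PGU}_3(q)$, of ${}^2B_2(q)$ or of ${}^2G_2(q)$, in its natural action. The last case occurs only when G has rank one. In these groups, a point stabilizer is the semidirect product of a p-group, regular on the remaining points, with a cyclic p′-group that fixes two points. Since r ≥ 5 divides q−1, a nontrivial r-element of this cyclic group fixes exactly two points.

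Call Π *active* if the group X induced on Π by its stabilizer $H_\Pi$ has order divisible by r.

*Step 1. If Π is active, then X is transitive on Π.*

Every point stabilizer in X contains a Sylow p-subgroup and a Sylow r-subgroup of X. If p divides |X|, apply (∗).

Suppose that X is a p′-group. Its point stabilizers are cyclic. So each point is fixed by exactly one Sylow r-subgroup, and each Sylow r-subgroup fixes exactly two points. Hence |Π| is even and p is odd. Let Q be a Sylow r-subgroup of X. It is not normal, since |Π| > 2, and it has a fixed point in every orbit.

Suppose that X is intransitive. Then $N_X(Q)$ fixes both fixed points of Q, so it is cyclic. By Burnside's transfer theorem, X has a normal r-complement. If G has rank one, this is impossible because X = H is simple.

Otherwise $X\le \mathrm{PGL}_m(\overline{\mathbb F}_p)$ with m ≤ 3. By coprime action, Q normalizes but does not centralize some Sylow subgroup Y of the r-complement. The preimage of YQ in $\mathrm{SL}_m(\overline{\mathbb F}_p)$ is a solvable p′-group whose Sylow r-subgroups are not normal. It has a faithful complex representation of degree m < r−1. This contradicts Itô's theorem [7, Theorem 14.6], which says that such a degree is at least r−1.

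*Step 2. If one panel of a chamber is active, then all its panels are active.*

Let c be the chamber, and let Q be a Sylow r-subgroup of H fixing c. Choose a Cartan subgroup T₀ of the stabilizer of c that contains Q.

The panels $\Pi_I$ of c are indexed by the orbits I of the symmetry that F induces on the simple roots of **G**. Let $P_I$ be the stabilizer of $\Pi_I$ in G, and let $w_I$ be the longest element of $W_I$. An element y ∈ T₀ acts trivially on $\Pi_I$ exactly when α(y) = 1 for all α ∈ I. Hence $\Pi_I$ is inactive exactly when every α ∈ I is trivial on Q.

Suppose that $\Pi_I$ is active. The fixed points of Q on $\Pi_I$ are c and $w_Ic$. By Step 1 and the Frattini argument, some $h\in N_H(Q)\cap P_I$ interchanges them. Thus $h\in O_p(P_I)T_0w_I$. For y ∈ Q, the elements $y^h$ and $y^{w_I}$ lie in T₀ and agree modulo $O_p(P_I)$, so they are equal. Therefore Q is $w_I$-invariant.

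Let J be adjacent to I, and suppose that $\Pi_J$ is inactive. For β ∈ J, both β and $w_I\beta$ are trivial on Q. Hence so is $w_I\beta-\beta$.

First assume that G is not of type ²F₄. Choose β ∈ J joined to a root of I. The Dynkin diagrams give
$$w_I\beta-\beta=\sum_{\alpha\in I}c_\alpha\alpha,\qquad 1\le\sum_{\alpha\in I} c_\alpha\le3 .$$
For y ∈ Q, the values α(y) with α ∈ I are r-elements of $\mathbb F_{q^{|I|}}^\times$ that are conjugate over $\mathbb F_q$. Since r divides q−1 and r > |I|, they lie in $\mathbb F_q$ and so are equal. As r ≥ 5, the displayed relation forces them to be 1.

In type ²F₄ the two orbits are {α₁,α₄} and {α₂,α₃}, with α₁ and α₂ long. If I = {α₁,α₄}, the differences $w_I\beta-\beta$ are α₁ and α₄. If I = {α₂,α₃}, they are 2α₂+2α₃ and α₂+2α₃. Again every root of I is trivial on Q.

In all cases this contradicts the assumption that $\Pi_I$ is active. The diagram is connected, so Step 2 follows.

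*Step 3. A factorization.*

Some panel is active. Otherwise a Sylow r-subgroup of H that fixes a chamber would fix all adjacent chambers, and hence all chambers. By Step 2 and connectedness of the building, every panel is active. By Step 1, H is transitive on chambers, so G = HB.

By (F5), $G=\mathrm{PSL}_2(q)$. Proper subfield subgroups are intransitive on the projective line, so Dickson's list of subgroups gives H ≅ A₅. Then r = 5, q ≡ 1 (mod 5), and q+1 divides 60. Hence q = 11 and |G:H| = 11, contrary to (1). ∎

The second descent is independent of the counterexample. Put f(y) = y, y−1 or 2y−1 for symplectic, quadratic or unitary spaces respectively. In a nonsingular such space of dimension n and Witt index m, the number of maximal totally singular subspaces is
$$\prod_{y=n-2m+1}^{n-m}\bigl(q^{f(y)}+1\bigr).\tag{2}$$
If m ≥ 1, the number of singular 1-spaces is divisible by $q^{f(n-m)}+1$. See [3, §9.4].

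**Lemma 5.2.** *Let G be a simple classical group in characteristic p, with natural module V of dimension n. Take q odd if V is orthogonal of odd dimension. Let H be any p-subnormal subgroup of order divisible by p.*

- (a) *If $G=\mathrm{PSL}_n(q)$ with n ≥ 3, then $(q^n-1)/(q-1)$ divides |H|.*
- (b) *If V carries a form of Witt index m ≥ 3, put a = f(n−m). Then every primitive prime divisor of $q^{2a}-1$ divides |H|.*

*Proof.* Points, lines and planes mean totally singular subspaces of dimension 1, 2 and 3. In the linear case every subspace counts as totally singular. Let q₀ be the order of the field of V.

Every flag of totally singular subspaces is fixed by a Sylow p-subgroup of H. Call a line L *active* if some p-element of H stabilizes L and acts nontrivially on it. By (∗), $H_L$ is then transitive on the points of L.

*Claim. In a plane E, either all lines are active or none is.*

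Let $X\le\mathrm{PGL}_3(q_0)$ be the group induced by $H_E$. Each point–line flag of E is fixed by a Sylow p-subgroup of X. This subgroup is unique, because the flag stabilizer has a normal Sylow p-subgroup. For a line L of E, the group $H_E\cap H_L$ contains a Sylow p-subgroup of H. So L is active exactly when a Sylow p-subgroup of $X_L$ acts nontrivially on it.

If X is a p′-group, no line of E is active. Suppose that p divides |X| and that L is inactive. A Sylow p-subgroup Q of X fixing L then consists of elations with axis L.

Suppose first that all nontrivial elements of Q have the same centre. Then Q fixes exactly 2q₀+1 flags. The fixed flags of the Sylow p-subgroups partition the set of flags, so 2q₀+1 divides $(q_0+1)(q_0^2+q_0+1)$. This is impossible, because
$$8(q_0+1)(q_0^2+q_0+1)\equiv3\pmod{2q_0+1}.$$

So L is the only line fixed by Q. By conjugacy, every Sylow p-subgroup of X fixes just one line, and fixes it pointwise. Take 1 ≠ u ∈ Q with centre z, and a line M ≠ L through z. Then u lies in the Sylow p-subgroup that fixes the flag (z,M). So u fixes M pointwise, a contradiction. This proves the claim.

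Any two lines are joined by a sequence of lines in which consecutive terms lie in a plane. Hence either all lines are active or none is. If all are active, then H is transitive on points, and both conclusions follow.

Suppose that no line is active. A nontrivial unipotent transformation acts nontrivially on some invariant 2-space. Hence each p-element of H, lifted to a unipotent transformation of V, acts trivially on every totally singular subspace that it stabilizes. In the linear case this contradicts p ∣ |H|, so (a) is proved.

In case (b), let Q be a Sylow p-subgroup of H, and put $C=C_V(Q)<V$. A totally singular m-space is stabilized by Q exactly when it lies in C. Each totally singular m-space is stabilized by exactly one Sylow p-subgroup of H. Indeed, any two that stabilize it fix it pointwise, and so lie in one Borel subgroup.

Write N(V) and N(C) for the numbers of totally singular m-spaces in V and C. Then
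$$N(V)=|H:N_H(Q)|\cdot N(C).$$

Let D be the subspace of singular vectors in $C\cap C^\perp$. Every totally singular m-space in C contains D. The space C/D is nonsingular, of Witt index m − dim D. By (2), N(C) is a product of numbers $q^b+1$ with
$$0\le b\le f(\dim C-m)<a.$$
A primitive prime divisor of $q^{2a}-1$ divides none of these, but it divides the factor $q^a+1$ of N(V). Hence it divides |H|. ∎

## 6. Admissible primes

We return to the counterexample. By Lemma 5.1 and (F3), **no admissible prime lies in π₀.**

**Lemma 6.1.** *Let r be admissible, with block π and Hall subgroup S ∈ Σ. After replacing S by a conjugate, there is an F-stable maximal torus $\mathbf T$ normalized by S, and an r-element x ∈ H ∩ S outside $T=\mathbf T^F/Z$. Moreover S has a Sylow tower, and S/(S ∩ T) is an r-subgroup of W.*

*Proof.* In the exceptional case of (F4), the order of H ∩ S is divisible by 14. This gives S ≤ H, contrary to (1). So S = A ⋊ R, where A is abelian and R is a Sylow subgroup for the prime min π. In particular S has a Sylow tower.

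Every prime t dividing |A| is at least 5, and the Sylow t-subgroups of G are abelian. They would be nonabelian if t divided |Z|, or if G = E₈(q) and t = 5. So A lifts to an abelian subgroup Ã of $\mathbf G^F$ that is normal in the preimage of S and whose order is divisible by no torsion prime of **G**. Such a group of semisimple elements lies in a maximal torus [19, Theorem 2.28].

Thus $\mathbf L=C_{\mathbf G}(\tilde A)^\circ$ is an F-stable reductive subgroup of maximal rank, and Ã lies in all its maximal tori. The preimage of R is a nilpotent p′-group that acts on **L** and commutes with F. It therefore normalizes an F-stable maximal torus **T** of **L** [18, II.5.16]. Hence S normalizes **T**, and A ≤ T.

Suppose that, for every g, all r-elements of $H\cap S^g$ lie in $T^g$. Then every conjugate of $O_r(S\cap T)$ contains a Sylow r-subgroup of H. So H is r-subnormal, contrary to Lemma 4.1. This gives the element x.

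The group S/(S ∩ T) embeds in W and is a quotient of R. Its order is divisible by r, so it is an r-group. ∎

In particular **every admissible prime divides |W|**. So **G** has type $A_\ell$ with ℓ ≥ 4, type $B_\ell$, $C_\ell$ or $D_\ell$ with ℓ ≥ 5, or type $E_\ell$.

**Lemma 6.2.** *In the notation of Lemma 6.1, write $|x^G|_p=q^d$.*

- (a) *We have d ≥ 4ℓ−6. In types $E_\ell$ we have d ≥ 2ℓ+17.*
- (b) $q^d\le (q+1)^\ell\,|W|_r\,|H|_p$.
- (c) *If the Sylow r-subgroups of G are cyclic, then $q^d\le(r-1)|H|_p$.*
- (d) *The prime p divides |H|.*

*Proof.* (a) Lift x to a semisimple element of $\mathbf G^F$. The order formula for its centralizer gives $2d=\dim\mathbf G-\dim C_{\mathbf G}(x)$. This is the codimension of the fixed space of x on the Lie algebra of **G**.

Let w ≠ 1 be the image of x in W, and let μ be the number of roots moved by w. Each nontrivial ⟨w⟩-orbit on roots has length at least 5 and contributes at most one dimension to the fixed space. Since w is an r-element and r ≠ p, its fixed space on Lie(**T**) has codimension at least r−1 ≥ 4. Therefore
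$$d\ge\tfrac25\mu+2.$$

- In type $A_\ell$, the element w moves at least five coordinates. So μ ≥ 10ℓ−20 and d ≥ 4ℓ−6.
- In types B, C and D, counting the roots $\pm e_i\pm e_j$ gives μ ≥ 20ℓ−60. So d ≥ 8ℓ−22 ≥ 4ℓ−6.
- In type $E_\ell$, the fixed roots form a simply laced system of rank at most ℓ−4. For ℓ = 6, 7, 8 there are at most 6, 12, 24 of them. So μ ≥ 66, 114, 216 and d ≥ 29, 48, 89.

(b) Lemma 2.2 gives $|x^G|\,|x^H\cap S|=|x^G\cap S|\,|x^H|$. Taking p-parts, we obtain
$$q^d\le|x^G\cap S|_p\,|H|_p.\tag{3}$$
Now use $|S|\le|T|\,|W|_r\le(q+1)^\ell|W|_r$.

(c) The subgroups of S of order |x| are conjugate in S, so their number is prime to p. Each contains exactly $|N_G(\langle x\rangle):C_G(x)|$ elements of $x^G$. The p-part of this index divides r−1. Apply (3).

(d) For p = 2 this follows from the odd order theorem. Otherwise q ≥ 3. In all our types $|W|_r\le r^{\ell/(r-1)}\le5^{\ell/4}<(3/2)^\ell$. Hence
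$$(q+1)^\ell|W|_r<(2q)^\ell<q^{2\ell}\le q^d,$$
and (b) gives $|H|_p>1$. ∎

## 7. Proof of Theorem B

By (F3) there are two cases.

### Case 1: S₀ is parabolic and is not a Borel subgroup

Here 2, 3 ∈ π₀, so every prime r ∈ π(H) outside π₀ is admissible. Such a prime divides |W| and $q^{r-1}-1$, and does not divide |S₀|.

If $G=\mathrm P\Omega^\pm_{2\ell}(q)$, then r ≤ ℓ. Hence r divides $|\Omega^\pm_{2\ell-2}(q)|$, and so divides |S₀|, a contradiction.

So $G=\mathrm{PSL}_n(q)$ and r ≤ n. Let k ≥ 2 be the largest dimension of a quotient of the flag, and let e be the order of q modulo r. Since r does not divide $|\mathrm{SL}_k(q)|$, we have e > k. Also e divides r−1. The list in (F3) leaves only
$$(n,r)=(5,5),\ (7,7),\ (8,7),\ (11,11),\qquad\text{with } e=r-1>n/2.$$
In particular r is the only prime of H outside π₀.

Let R be a Sylow r-subgroup of S containing the element x of Lemma 6.1. Since e > n/2, the group R is cyclic. Its nontrivial elements, lifted to r-elements of $\mathrm{SL}_n(q)$, all have the same eigenspaces over $\overline{\mathbb F}_p$, and hence the same centralizer in **G**.

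If R ∩ T ≠ 1, then **T** centralizes x, which forces x ∈ T. So R ∩ T = 1. Thus R embeds in the symmetric group W of degree n, and |R| = r.

It follows that |H : H ∩ S₀| = r. Since H is simple, |H| ≤ r!/2. Lemma 6.2(a),(c) now gives
$$2^{4n-10}\le q^d\le (r-1)\,r!/2 .$$
For r = 5, 7, 11 the right side is 240, 15120, 199584000. The left side is at least $2^{10}$, $2^{18}$, $2^{34}$ respectively. This is a contradiction.

### Case 2: S₀ lies in a Borel subgroup

By Lemma 2.1(d), H is p-subnormal. By Lemma 6.2(d), p divides |H|. So p ∈ {2,3} by Lemma 4.1.

Hence no block other than π₀ contains both 2 and 3. By Lemma 5.1, every prime r ≥ 5 dividing |H| lies outside π₀, and is therefore admissible. Since 6 divides |W|, we obtain
$$\pi(H)\subseteq\pi(W).\tag{4}$$

*Types E₆, ²E₆, E₇ and E₈.* By (4) and (F6), $|H|_p\le2^{12}$. Also $|W|_r\le25$. Lemma 6.2(a),(b) gives
$$q^{2\ell+17}\le 25\cdot2^{12}(q+1)^\ell<2^{17}q^{2\ell},$$
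a contradiction.

*The groups PSU₅(q).* Here r = 5 and d ≥ 10. By (4) and (F6), $|H|_p\le81$. For q ≥ 4, Lemma 6.2(b) gives $q^{10}\le405(q+1)^4$, which is false. For q ≤ 3 the Sylow 5-subgroups of G have order 5. Lemma 6.2(c) then gives $q^{10}\le324$, which is also false.

*The remaining classical groups.* These are linear of dimension at least 5, or have Witt index at least 3. So Lemma 5.2 applies. By (4), every prime divisor of |H| is at most ℓ+1.

In the linear case n = ℓ+1, and $(q^n-1)/(q-1)$ divides |H|. This number has a prime divisor greater than n. That follows from Zsigmondy's theorem unless (n,q) = (6,2), in which case we take 7. This is a contradiction.

In the other cases ℓ ≥ 5, and the integer a of Lemma 5.2(b) satisfies a ≥ ℓ−1 ≥ 4. By Zsigmondy's theorem, $q^{2a}-1$ has a primitive prime divisor s. Then s divides |H|, while
$$s\ge2a+1\ge2\ell-1>\ell+1.$$
This final contradiction proves Theorem B, and with it Theorem A. ∎
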